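\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\sV}{\mathsf V}
\newcommand{\La}{\Lambda}
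\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{The depth to which affine Hecke categories in equal and mixed characteristic agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yun and Zhu showed that the affine Hecke category of a tame quasi-split $p$-adic group is equivalent to its equal characteristic counterpart. We show that the analogue at Moy--Prasad level $r$, compatibly with the Moy--Prasad quotients, fails for large $r$ for every unramified group that is not a torus, if $p$ is prime to the order of the Weyl group. If also $p>2e$, where $e$ is the ramification index, it holds at an integer depth $r$ exactly when $r\le e$. For tame groups with smooth center in good characteristic it holds for $r<pe/(p-1)$, and this bound is optimal for every $p$-adic field.
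\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sheaves on a loop group that are equivariant on both sides for a Moy--Prasad subgroup geometrize the Hecke algebras governing representations of bounded depth. At Iwahori level these categories do not see the characteristic of the local field. Bando \cite{Ban} proved this for the unipotent category by deforming one loop group into the other. Yun and Zhu \cite{YZ} used the colimit theorem of \cite{TT} to prove it for the monodromic category of any tame quasi-split group. Bartling and \c{C}ilo\u{g}lu \cite{BC} treated motivic sheaves at parahoric level.

It is natural to ask whether the same holds at every depth. The theory of close fields \cite{Del,Kaz,How,Gan} suggests that it holds below the absolute ramification index. Representations of compact groups suggest more. The complex group algebra of a reductive group over a truncated valuation ring depends only on the length and the residue field when the length is two and $p$ is very good \cite{SV}, or when $p$ is large in terms of the group and the length \cite{Had}. This can fail for small $p$ \cite{HS}. Here we show that for the categories there is an obstruction at all large primes, and we locate it.

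Let $F/\bQ_p$ be finite, with ramification index $e$, uniformizer $\varpi$ and residue field $\kappa$. Put $k=\bar\kappa$ and $F^\flat=\kappa(\!(u)\!)$. Let $G$ be a pinned tamely ramified quasi-split reductive group over $F$, and let $G^\flat$ be the corresponding group over $F^\flat$ \cite[\S2.2]{YZ}. The two groups have a common apartment $\mathscr A$, with origin $0$ and Frobenius $\sigma$. For a rational point $x\in\mathscr A^\sigma$ and $r\ge0$ put
\[
\mH_{x,r}=D(G_{x,r+}\backslash LG_k/G_{x,r+}),\qquad
\mH^\flat_{x,r}=D(G^\flat_{x,r+}\backslash LG^\flat_k/G^\flat_{x,r+}).
\]
Here $D$ is the stable $\infty$-category of constructible $\bZ_\ell$-complexes with bounded support, $\ell\ne p$, and the monoidal structure is $!$-convolution.

The quotients $G_{x,s}/G_{x,s+}$ are the same for $G$ and $G^\flat$. For $0\le s\le r$, a sheaf on such a quotient gives an object of both categories. We call a monoidal equivalence $\mH_{x,r}\cong\mH^\flat_{x,r}$ \emph{graded} if it matches these objects up to isomorphism. Our main result is the following.

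\begin{thm}\label{main}
Let $G$ be unramified, and suppose that $p$ does not divide the order of its absolute Weyl group.
\begin{enumerate}
\item Graded equivalences $\mH_{0,r}\cong\mH^\flat_{0,r}$ exist for all $r$ if and only if $G$ is a torus. If $G$ is not a torus, there is none for $r\ge r_0$, where $r_0$ depends only on $p$ and $e$.
\item Suppose that $G$ is not a torus, $p>2e$, and $r$ is an integer. Then a graded equivalence exists if and only if $r\le e$.
\end{enumerate}
\end{thm}

Thus over $\bQ_p$ the comparison holds for the congruence subgroups of level $p$ and $p^2$, and fails from level $p^3$ on. The existence statement in (2) is a case of the next theorem, which determines the range that is uniform in $G$, for every $F$. Consider the following condition on the split form $H$ of $G$:
\begin{equation}\label{good}
p\text{ is good for }H,\text{ and the center of }H_k\text{ is smooth.}
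\end{equation}
It holds if $p$ is very good. For $\mathrm{GL}_N$ and $\mathrm{PGL}_N$ it holds for all $p$.

\begin{thm}\label{range}\leavevmode
\begin{enumerate}
\item Suppose that $r<e$, or that $r<pe/(p-1)$ and \eqref{good} holds. Then there is a graded equivalence $\mH_{x,r}\cong\mH^\flat_{x,r}$ which commutes with $\sigma$ and preserves the filtration by supports in Schubert varieties.
\item The group $G=\mathrm{Res}_{F(\mu_p)/F}\mathrm{PGL}_p$ satisfies \eqref{good}. For $r\ge pe/(p-1)$ it admits no $\sigma$-equivariant monoidal equivalence $\mH_{0,r}\cong\mH^\flat_{0,r}$, graded or not.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item For $r=0$ and $x$ in an alcove, our equivalence matches the standard monodromic objects. After Verdier duality and ind-completion it gives an equivalence as in \cite[Theorem 1.1]{YZ}. We do not compare the two functors.
\item The obstruction in Theorem \ref{main} concerns the way blocks are glued together. We take the family of generic principal series of depth $r$ with fixed tame part, and study its limits as the leading term of the character reaches a root hyperplane. For $r=e+1$ and $p>2e$, the normalized boundary of this family is connected over $F^\flat$ and disconnected over $F$. The proof uses neither $\sigma$ nor the Schubert filtration.
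\item We do not determine the first bad depth of an individual group when $p\le2e$, or among non-integral depths. We also leave open whether ``graded'' can be dropped from Theorem \ref{main}, and whether \eqref{good} is needed.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{range} uses Bando's family and a normal form argument modelled on Howe's presentation of Hecke algebras \cite{How}. We use idempotents and the Fourier--Deligne transform on unipotent groups as in \cite{BD}.

Schemes are perfect, except in \S\ref{ss:witt}. We enlarge the coefficient ring $\La$ to contain the roots of unity we need, and write $\mL(f)$ for the Artin--Schreier sheaf of a function $f$. We write $\int_Z$ for $!$-pushforward along a parameter variety $Z$, and $\doteq$ for isomorphism up to shift. Character sheaves on connected pro-unipotent subgroups are shifted so as to be idempotent, and $\ee_J$ is the trivial one on $J$.

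\section{Loop groups}

\subsection{A family of loop groups}
Choose $d$ prime to $p$ such that $G$ splits over $\breve F(\varpi^{1/d})$. A generator $\gamma$ of the Galois group of this extension of $\breve F$ acts on $H$ by a pinned automorphism, and on $u^{1/d}$ by a root of unity. Let $E(X)=X^e-pE_0(X)$ be the Eisenstein polynomial of $\varpi$ over $W(\kappa)$. For a perfect $k$-algebra $R$ and $a\in R$ put
\[
\mathfrak S=W(R)[[u^{1/d}]],\qquad \wt G(R)=H(\mathfrak S[1/u])^\gamma,\qquad
\mG(R,a)=H\bigl((\mathfrak S/E([a]u))[1/u]\bigr)^\gamma .
\]
So $\mG$ is a group over $\bA^1$, with fibers $LG^\flat_k$ at $0$ and $LG_k$ at $1$. Each element of $\wt G(k)$ gives a section of $\mG$. Modulo $E([a]u)$ we have $p=([a]u)^e/E_0([a]u)$. Let $\pi\in u^eR[[u]]$ be the reduction of the right side modulo $p$.

The affine flag variety of $\mG$ is an increasing union of perfections of projective $\bA^1$-schemes, with the usual Schubert stratification. See \cite[Theorem 3.26]{Ban}, and \cite[\S2]{BC} for ramified groups.

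Identify the rational points of $\mathscr A$ with $X_*(T_H)^\gamma_\bQ$. For $s>0$, the subgroups $\wt G_{x,s}$ and $\mG_{x,s}$ are defined by $u^xgu^{-x}\equiv1 \bmod u^s$. The parahoric subgroups $\wt P_x$ and $\mP_x$ consist of those $g$ for which $u^xgu^{-x}$ is integral, with reduction in the connected reductive quotient $M_x$. Let $\wt N\subset\wt G(k)$ be the subgroup of points of the normalizer of $T_H$. It maps onto the Iwahori--Weyl group.

The factorization into affine root subgroups shows that $\wt G_{x,s}$ and $\wt P_x$ map onto each fiber of $\mG_{x,s}$ and $\mP_x$. It shows that $\mP_x/\mG_{x,e}$ and $\mG_{x,s}/\mG_{x,s+}$ are constant over $\bA^1$. It also gives
\begin{equation}\label{geodesic}
\mG_{y,s+}=(\mG_{y,s+}\cap\mG_{x,s+})(\mG_{y,s+}\cap\mG_{z,s+})\qquad\text{for }y\in[x,z].
\end{equation}

Let $D(\mG)$ be the union of the categories $D(\mG/\mG_{x,s})$ under pullback. It carries convolution relative to $\bA^1$. We write $\tau:D(\mG)\to D(\bA^1)$ for restriction to the unit section, and $\delta_g*(-)$ for translation by $g$.

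\subsection{The Witt vector cocycle}\label{ss:witt}
Let $\fh=\Lie H_k$, and let $H_2$ be the smooth $k$-group $A\mapsto H(W_2(A))$. It is an extension of $H_k$ by the Frobenius twist $\fh^{(p)}$, whose class is the Witt vector class of \cite[\S4]{vdK}. We trivialize this class in the symmetric power $S^p\fh\supset\fh^{(p)}$.

\begin{lem}\label{cocycle}
Assume \eqref{good}. There are functions $\phi(g,\eta)$ on $H_2\times\fh^*$ and $\beta(\eta,\zeta)$ on $\fh^*\times\fh^*$, and an $H$-equivariant map $\nu:\fh^*\to\fh^*$, all compatible with $\gamma$ and $\sigma$, with the following properties. Both $\phi$ and $\nu$ are homogeneous of degree $p$ in $\eta$, $\beta$ has bidegree $(p-1,1)$, and:
\begin{enumerate}
\item $\phi(gg',\eta)=\phi(g,g'\eta)+\phi(g',\eta)$, \ $\phi(1+pY,\eta)=\eta(Y)^p$, and $\phi([t],\eta)=0$ for $t\in T_H$;
\item $d_\eta\phi(g,\eta)(\zeta)=\beta(g\eta,g\zeta)-\beta(\eta,\zeta)$;
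\item $\phi(1+\sum[\varepsilon y_i]Y_i,\eta)=\varepsilon\bigl(\beta(\eta,Y\eta)+\nu(\eta)(Y)\bigr)$, where $\varepsilon^2=0$ and $Y=\sum y_iY_i$ in a Chevalley basis.
\end{enumerate}
\end{lem}

\begin{proof}
Since the center is smooth, $\fh$ is an extension of $\fh_{\rm ad}$ by a trivial module. Since $p$ is good, $\fh_{\rm ad}\cong\fh_{\rm sc}^*$, and the symmetric powers of $\fh^*_{\rm sc}$ have good filtrations \cite[II.4.22]{Jan}. Hence $S^p\fh$ and $S^{p-1}\fh\otimes\fh$ have good filtrations, so they have no higher $H_k$-cohomology \cite[II.4.13, II.4.21]{Jan}.

As $H^2(H_k,S^p\fh)=0$, the inclusion $\fh^{(p)}\to S^p\fh$ extends to a $1$-cocycle $\phi$ on $H_2$. Subtracting a coboundary makes it vanish on the torus. The cocycle $d_\eta\phi$ vanishes on $\fh^{(p)}$, so it comes from $H_k$ and is a coboundary. This gives $\beta$. The pairs $(\phi,\beta)$ form an affine space over $k$. It has a point fixed by $\gamma$ and $\sigma$, by averaging over $\gamma$ and then by Galois descent.

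Let $H_2$ act on $\fh^*\times\bA^1$ by $g(\eta,z)=(g\eta,z+\phi(g,\eta))$. By (2), the form $dz-\beta(\eta,d\eta)$ is invariant. Contracting it with the vector fields of the action gives an equivariant map $\fh^*\to(\Lie H_2)^*$. Now $\Lie H_2(A)=\Lie H\otimes W_2(\varepsilon A)$, and the Teichm\"uller lifts form a $W_2(A)$-submodule of $W_2(\varepsilon A)$. They define an equivariant embedding $\fh\subset\Lie H_2$. Restricting to it gives $\nu$.
\end{proof}

\subsection{Phases}\label{ss:phases}
Fix a rational $r>0$ as in Theorem \ref{range}(1). Then $\epsilon:=pe-(p-1)r$ is positive, and $r<2e$. If $r<e$, take $\phi=\beta=\nu=0$. Otherwise take them from Lemma \ref{cocycle}. With $\fg^*=\fh^*(\!(u^{1/d})\!)^\gamma$, put
\[
\mU_x=\mG_{x,r+},\qquad \mA_x=\mG_{x,r/2+},\qquad V_x=\fg^*_{x,-r},\qquad V_x'=\fg^*_{x,-r/2}.
\]
Let $\log$ be the map from the big cell of $H$ to its Lie algebra given by root and torus coordinates. It induces the Moy--Prasad isomorphism for every $x$. Since $r/2<e$, it identifies $\mA_x/\mU_x$ with a constant vector group. The dual of this group is $V_x/V_x'$, under the pairing $\langle\xi,Y\rangle=\ct\xi(Y)$. Here $\ct$ denotes the constant term.

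Let $\iota$ be the continuous ring map from $\mathfrak S[1/u]$ to $W_2(R(\!(u^{1/d})\!))$ which extends $W(R)\to W_2(R)$ and sends $u^{1/d}$ to $[u^{1/d}]$. Put
\[
\Phi(g,\xi)=\ct\phi(\iota g,\pi\xi),\qquad B(\xi,\zeta)=\ct\beta(\pi\xi,\pi\zeta).
\]

\begin{lem}\label{phases}
Let $g\in\wt P_x\cup\wt N$, $h\in\wt G_{x,r/2+}$, $\xi\in V_x$ and $\zeta,\zeta'\in V'_x$.
\begin{enumerate}
\item $B(\xi+\zeta',\zeta)=B(\xi,\zeta)$.
\item $\Phi(g,\xi+\zeta)-\Phi(g,\xi)=B(g\xi,g\zeta)-B(\xi,\zeta)$.
\item $\Phi(h,\xi)=B(\xi,h\xi-\xi)+\langle\nu(\pi\xi),\log h\rangle$.
\item The equation $\xi_a=\xi+\nu(\pi\xi_a)$ has a unique solution $\xi_a\in V_x$. The bijection $\xi\mapsto\xi_a$ is independent of $x$ and commutes with $g$. For $s\ge-r$ it permutes the cosets of $\fg^*_{x,s}$ and induces the identity on $\fg^*_{x,s}/\fg^*_{x,s+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin roots of $u$. Since $\phi$ vanishes on $\iota(u^x)=[u^x]$ and $\beta$ is $T_H$-invariant, we may replace $\xi$ by $u^x\xi$ and $g$ by $u^{gx}gu^{-x}$. So assume that $x=0$ and $g$ is integral.

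In (1) and (2), the terms of degree at least two in $\zeta,\zeta'$ have valuation at least $pe-(p-2)r-r=\epsilon$. They have no constant term, and the remaining terms agree by Lemma \ref{cocycle}(2).

In (3), the two Witt components of $\iota(\log h)$ have valuations $>r/2$ and $>pr/2\ge r$. Expand in these components. The terms linear in the first component agree by Lemma \ref{cocycle}(3). All others have valuation $>r+p(e-r)=\epsilon$.

Finally, $\xi\mapsto\nu(\pi\xi)$ raises the valuation of a difference of elements of $V_x$ by at least $\epsilon$. So (4) follows by iteration.
\end{proof}

\section{Proof of the equivalence}

\subsection{Words}
A \emph{state} is a pair $(x,\xi)$ with $x$ rational and $\xi\in V_x(k)$. Let $\ee_{x,\xi}\in D(\mG)$ be the character sheaf $\mL(-\langle\xi_a,\log(\cdot)\rangle)$ on $\mA_x$. We use three kinds of \emph{letters}, each going from one state to another:
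\begin{align*}
[g]&=\mL(-\Phi(g,\xi_a))\otimes\delta_g*\ee_{x,\xi},&&(x,\xi)\to(gx,g\xi),&&g\in\wt P_x(k)\cup\wt N;\\
\{\xi',\xi\}&=\mL(-B(\xi_a,\xi'_a-\xi_a))\otimes\ee_{x,\xi},&&(x,\xi)\to(x,\xi'),&&\xi'\in\xi+V'_x;\\
(y|x)&=\ee_{y,\xi}*\ee_{x,\xi},&&(x,\xi)\to(y,\xi),&&\xi\in V_x\cap V_y.
\end{align*}
A \emph{word} is a convolution of composable letters. Its \emph{phase} is the product of the rank one local systems on $\bA^1$ displayed in front of its letters. The following relations hold.

\begin{itemize}
\item[(R1)] We have $[g][g']\cong[gg']$, $\{\xi'',\xi'\}\{\xi',\xi\}\cong\{\xi'',\xi\}$ and $[g]\{\xi',\xi\}\cong\{g\xi',g\xi\}[g]$. For $g$ in $\wt P_x\cap\wt P_y$ or in $\wt N$ we have $[g](y|x)\doteq(gy|gx)[g]$. These follow from the cocycle identity and Lemma \ref{phases}(1),(2).
\item[(R2)] We have $(x|y)(y|z)\doteq(x|z)$ for $y\in[x,z]$, by \eqref{geodesic}.
\item[(R3)] If $g\in\wt P_x(k)$ is $1$ modulo $p$, then $[g]\cong\ee_{x,\xi}$. Indeed, write $g\equiv1+pY$ modulo $p^2$. Then $g$ maps to $\mG_{x,e}$, with logarithm $\pi Y$. If $r<e$, it lies in $\mU_x$. Otherwise it acts on $\ee_{x,\xi}$ by $\mL(f)$, where $f=\langle\xi_a,\pi Y\rangle$, and the phase is $\mL(-f^p)\cong\mL(-f)$.
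\item[(R4)] For $h\in\wt G_{x,r/2+}(k)$, the phase of $\{\xi,h\xi\}[h]$ is $\mL(-\langle\xi_a,\log h\rangle)$. Indeed, Lemma \ref{phases}(3),(4) gives $\mL(\langle\xi-\xi_a,\log h\rangle)$, and $\langle\xi,\log h\rangle$ is a constant.
\item[(R5)] We have $\ee_{x,\xi}*\ee_{y,\xi'}=0$ unless $\xi+V'_x$ meets $\xi'+V'_y$. If these cosets are disjoint, so are those of $\xi_a$ and $\xi'_a$. Then in each fiber the two characters differ on an affine root subgroup or on the torus part of $\mA_x\cap\mA_y$.
\end{itemize}

Call a thick subcategory of $D(\mG)$ \emph{saturated} if it contains $\int_Z\mF$ whenever $\mF$ is a constructible family over a $k$-variety $Z$ and it contains $\mF_z$ for all $z\in Z(k)$. The objects with $\tau$ constant on $\bA^1$ form a saturated subcategory. Indeed, $\mathrm{pr}^*:D(Z)\to D(Z\times\bA^1)$ is fully faithful. Its image consists of the $\mM$ for which $\mM\to\mathrm{pr}^!\mathrm{pr}_!\mM$ is invertible, and this can be checked over $Z(k)$.

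\begin{prop}\label{constant}
If $w$ is a word from a state to itself, then $\tau(w)$ is constant.
\end{prop}

\begin{proof}
Call a word \emph{local at $x$} if it has the form $\{\xi',g\xi\}[g]$ with $g\in\wt P_x(k)$. By (R1), local words are closed under composition. Call a word \emph{reduced} if it has the form $w_x(x|y)w_y[n]$, with $w_x,w_y$ local and $n\in\wt N$. We claim that every word lies in the saturated hull of the reduced words with the same source and target.

Cut $\mathscr A$ into cells by the hyperplanes on which an affine root takes the value $0$, $r/2$ or $r$. Write $y\preceq z$ if $y$ lies in the closure of the cell of $z$. In this case
\[
\mG_{y,0+}\subset\mP_z\subset\mP_y,\qquad \mA_y\subset\mA_z\subset\mG_{y,r/2},\qquad V_z\subset V_y,\qquad V'_z\subset V'_y.
\]
The letters $[n]$ can be moved to the right end of a word. By (R2) and induction on the length, it is then enough to treat $(x|y)w_y(y|z)$ with $y\preceq z$ or $z\preceq y$.

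Use the Bruhat decomposition of $M_y$ for the parabolic subgroups defined by $x$ and $z$. It lets us write any $g\in\wt P_y(k)$ as $g_1ng_2g_3$, where
\[
g_1\in\wt P_x\cap\wt P_y,\qquad n\in\wt N\cap\wt P_y,\qquad g_2\in\wt P_y\cap\wt P_z,\qquad g_3\equiv1\bmod p.
\]
Drop $[g_3]$ by (R3), move $[g_1]$ to the left, and move $[g_2]$ and $[n]$ to the right. After renaming $nz$ as $z$, we are left with $(x|y)\{\xi,\xi'\}(y|z)$.

Suppose that $y\preceq z$. Up to its phase, this word is $\ee_{x,\xi}*\ee_{z,\xi'}$. By (R5) it vanishes unless there is some $\xi''\in(\xi+V'_x)\cap(\xi'+V'_z)$. In that case $\xi''\in\xi+V'_y$. So (R1) at $y$ identifies the word with the reduced word $\{\xi,\xi''\}(x|z)\{\xi'',\xi'\}$.

Suppose that $z\preceq y$. Then $\{\xi,\xi'\}$ can be moved to the right, leaving $\ee_{x,\xi}*\ee_{y,\xi}$. The quotient $\mA_y/\mA_z$ is constant over $\bA^1$, and $\ee_{y,\xi}$ is, up to shift, the integral over it of the objects $\mL(-\langle\xi_a,\log h\rangle)\otimes\delta_h*\ee_{z,\xi}$. By (R4) at $y$, these objects are the local words $\{\xi,h\xi\}[h]$ at $z$. This proves the claim.

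It remains to treat a reduced word from $(x,\xi)$ to itself. It is supported on $\mP_xn\mP_x$, so its $\tau$ vanishes unless $n\in\wt P_x$. In that case it is a local word $\{\xi,g\xi\}[g]$. The class of $g$ in $\mP_x/\mA_x$ does not depend on $a$. If it is nontrivial, then again $\tau=0$. If it is trivial, the word is isomorphic to $\ee_{x,\xi}$ by (R3) and (R4).
\end{proof}

\subsection{Restriction to the fibers}
For now let $x$ lie in an alcove, and let $S$ be the torus $M_x$. For any $z$, let $V_z^0$ be the complement of $V'_z$ in $V_z$ spanned by affine root spaces. Call a word \emph{admissible} if its source and target lie in $\{x\}\times V^0_x$. Let
\[
\mK\subset D(\mU_x\backslash\mG/\mU_x)
\]
be the saturated hull of the admissible words.

Distinct points of $V_x^0$ give distinct characters of $\mA_x$ in every fiber. So a product of admissible words is admissible or zero, and an admissible word has $\tau=0$ unless its source equals its target. Also $\ee_{\mU_x}=\int_{V_x^0}\ee_{x,\xi}$. Hence $\mK$ is a monoidal subcategory, and by Proposition \ref{constant}, $\tau(\mF)$ is constant for all $\mF\in\mK$.

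\begin{prop}\label{restriction}
Restriction of $\mK$ to the fiber over any $k$-point of $\bA^1$ is an equivalence onto the Hecke category of that fiber. It preserves the Schubert filtration.
\end{prop}

\begin{proof}
Let $\mF\in D(\mU_x\backslash\mG/\mU_x)$, and let $\mP_xn\mP_x$ be a maximal Schubert cell meeting its support. We construct a map $\mF\to\mF'$ which removes this cell.

Choose consecutive points $x=z_0,\dots,z_m=nx$ on $[x,nx]$, including all points that lie on walls. Let $y_i$ be the midpoint of $[z_{i-1},z_i]$. Consider
\[
Z=\mP_{z_0}/\mU_{z_0}\times^S\cdots\times^S\mP_{z_m}/\mU_{z_m}
\xleftarrow{\ \rho\ }\mP_{z_0}\times^S\cdots\times^S\mP_{z_m}
\xrightarrow{\ q\ }\mP_{z_0}\times^{\mP_{y_1}}\cdots\times^{\mP_{y_m}}\mP_{z_m},
\]
and let $\mu$ be the map $(g_i)\mapsto g_0\cdots g_mn$ from the last space to $\mG$. It is a Bott--Samelson resolution, so it is proper and is an isomorphism over the cell. The fibers of $\rho$ and $q$ are pro-affine spaces.

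Let $\rho_\sharp$ be the left adjoint of $\rho^*$, and put $L=\rho_\sharp q^*\mu^*$. As $\mU_{z_i}$ is normal in $\mP_{z_i}$, the sheaf $\rho^*L\mF$ is still equivariant for the groups $\mP_{y_i}$. So it has the form $q^*\mM$. Put $\mF'=\mu_*\mM$. By adjunction,
\begin{equation}\label{adj}
\RHom(\mF_1,\mF')=\RHom(L\mF_1,L\mF)\qquad\text{for all }\mF_1 .
\end{equation}
The resulting map $\mF\to\mF'$ is invertible over the cell, because $\mU_{z_0}\cdots\mU_{z_m}=\mU_{z_0}\mU_{z_m}$ by \eqref{geodesic}. The whole construction commutes with restriction to fibers.

Next we apply the Fourier transform along each $\mA_{z_i}/\mU_{z_i}$. Let $\hat Z$ be the quotient by $S^m$ of the variety of tuples $(g_i,\xi_i)_{0\le i\le m}$. Here $\xi_i\in V^0_{z_i}$, and $g_i$ lies in a sufficiently large finite dimensional quotient of $\wt P_{z_i}$. Put
\[
\mW=\delta_{g_0}*\ee_{z_0,\xi_0}*\cdots*\delta_{g_m}*\ee_{z_m,\xi_m}*\delta_n .
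\]
Pull back along $(g_i,h_i)\mapsto(g_ih_i)$, where $h_i\in\mA_{z_i}/\mU_{z_i}$, and transform in the $h_i$. Using Lemma \ref{phases}(4), this is a fully faithful functor $D(Z)\to D(\hat Z\times\bA^1)$. Let $\hat\mF$ be the image of $L\mF$. By construction and Fourier inversion,
\[
\hat\mF\doteq\tau(\mF*\mW^\dagger),\qquad \mF'\doteq\int_{\hat Z}\hat\mF\otimes\mW,
\]
where $\dagger$ inverts both the group element and the additive character. Note that $\dagger$ takes words to words.

By (R5), $\mW$ and $\hat\mF$ are supported on the closed subvariety $\hat Z_0$ where $\xi_i+V'_{z_i}$ meets $g_{i+1}\xi_{i+1}+V'_{z_{i+1}}$ for all $i$. On $\hat Z_0$ choose a point of each intersection: take the coordinates of $g_{i+1}\xi_{i+1}$ in the root spaces of $V'_{z_i}$, and those of $\xi_i$ elsewhere. Insert letters $\{\cdot,\cdot\}$ to and from these points, and at the two ends. This gives a function $f$ on $\hat Z_0\times\bA^1$ such that $\mL(f)\otimes\mW$ is an admissible word at each $k$-point of $\hat Z_0$.

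Now let $\mF\in\mK$. Then $\mL(-f)\otimes\hat\mF$ is constant along $\bA^1$, so it is pulled back from $\hat Z_0$. It follows that $\mF'\in\mK$. By \eqref{adj} it also follows that, for $\mF_1\in\mK$, restriction to a fiber is an isomorphism on $\RHom(\mF_1,\mF')$. The cone of $\mF\to\mF'$ is supported on a smaller closed union of cells. By induction, restriction is fully faithful.

If instead $\mF$ is given on one fiber, then $\mF'\doteq\int\mM\otimes\mL(f)\otimes\mW$ on that fiber, for some $\mM\in D(\hat Z_0)$. The same formula extends $\mF'$ to an object of $\mK$ supported on the same Schubert variety. The same induction gives essential surjectivity and the statement on supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(1)]
Given $(x,r)$, choose a rational $r'$ slightly larger than $r$. Then choose a rational $\sigma$-fixed point $x'$ in an alcove, so close to $x$ that $\mG_{x',r'+}=\mG_{x,r+}$ and $\mG_{x',r'/2+}=\mG_{x,r/2+}$. Proposition \ref{restriction} for $(x',r')$ gives monoidal equivalences $\mH_{x,r}\leftarrow\mK\to\mH^\flat_{x,r}$. They commute with $\sigma$, since $\sigma$ permutes the admissible words. Changing the additive character only multiplies all $\xi$ by an element of $\mathbb F_p^\times$. So $\mK$ descends from $\bZ_\ell[\mu_p]$ to $\bZ_\ell$.

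To see that the equivalence is graded, we check that constant families of sheaves on $\mG_{x,s}/\mG_{x,s+}$ lie in $\mK$. For $s\le r/2$ they are integrals of the objects $\delta_g*\ee_{x,0}$, which have trivial phase, with coefficients independent of $a$. For $s>r/2$ they are such integrals of the $\ee_{x,\xi}$ with $\xi\in\fg^*_{x,-s}$, by the last assertion of Lemma \ref{phases}(4).

If $r<e$, all phases are trivial. Then $\ee_{\mU_x}*\delta_n*\ee_{\mU_x}\in\mK$ as well, so the standard objects are matched.
\end{proof}

\subsection{Optimality of the uniform range}
\begin{proof}[Proof of Theorem \ref{range}(2)]
The pair $(\mH_{0,r},\sigma)$ determines the Hecke algebra of $G(F)$ at level $G(F)_{0,r+}$. Indeed, traces of Frobenius map the $\overline\bQ_\ell$-span of the $\sigma$-equivariant objects onto this algebra. By the trace formula and Verdier duality, the kernel is the left radical of the pairing $\mathrm{tr}(\sigma,\RHom(-,-)^\vee)$. The same holds for powers of $\sigma$. Replacing $\sigma$ by $\sigma^2$ if necessary, we may assume that the residue field of $F(\mu_p)$ has $q>p$ elements.

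Let $F'$ be $F(\mu_p)$ or its equal characteristic counterpart, and let $e'$ be the ramification index of $F(\mu_p)/F$. The level subgroup is the congruence subgroup $K_n$ of $K=\mathrm{PGL}_p(\mO_{F'})$, where $n-1=\lfloor e'r\rfloor\ge pee'/(p-1)$. The last number is an integer.

We count one-dimensional modules of the Hecke algebra, that is, irreducible representations whose $K_n$-fixed vectors form a line. The perfect group $\mathrm{SL}_p(\mO_{F'})$ acts trivially on this line. For $g=\mathrm{diag}(\varpi_{F'},1,\dots,1)$ we have $g^{-1}K_ng\subset K_n\mathrm{SL}_p(\mO_{F'})$, so $g$ preserves the line. As $g$ and $K$ generate the group, the representation is a character.

The count is therefore the order of $F'^\times/F'^{\times p}(1+\mathfrak m^n)$. This is $p^2q^{ee'}$ in mixed characteristic, and $p$ times a power of $q$ in equal characteristic. These numbers differ because $q>p$.
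\end{proof}

\section{Proof of the obstruction}

In this section $\La=\overline\bQ_\ell$, and $G$ is as in Theorem \ref{main} and is not a torus. We work over $k$, where $G$ is split. The prime $p$ is odd, and we identify $\fg=\Lie G_k$ with its dual by an invariant form.

We treat both characteristics together. So $\mO$ is the ring of integers of $\breve F$ or of $k(\!(u)\!)$, with uniformizer $\varpi$, and $\mO_j=\mO/\varpi^j$. For a subgroup $M\subset G$, let $M_j\subset M(\mO)$ be the $j$-th congruence subgroup. Fix an integer $r\ge2$, and let $\mH$ be the Hecke category at level $G_{r+1}$.

For $\xi\in\fg(k)$, let $\ee_\xi$ be the corresponding character sheaf on $G_r$, and put $\mH_\xi=\ee_\xi*\mH*\ee_\xi$. For a subvariety $Z\subset\fg$ put $\ee_Z=\int_Z\ee_\xi$. A graded equivalence at any depth $\ge r$ restricts to an equivalence at depth $r$ which matches all the $\ee_Z$.

\begin{thm}\label{obstruction}
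In each of the following cases, no monoidal equivalence $\Theta:\mH_{0,r}\to\mH^\flat_{0,r}$ matches all the objects $\ee_Z$.
\begin{itemize}
\item[(a)] $r=e+1$ and $p>2e$.
\item[(b)] $r\ge7$, $p\mid\binom{1/2}{r}$, and $r=m+ie$, where $i,m\ge1$, $p\nmid\binom{1/2}{m}$ and $\frac{2e}{p-1}<2m-1<\frac{2pe}{p-1}$.
\end{itemize}
\end{thm}

We first find objects that $\Theta$ must match, and then compute the morphisms between them.

\subsection{Regular blocks}
The first two lemmas are geometric forms of familiar facts about types; compare \cite{How,Yu,KS}. Let $M\supset T$ be a Levi subgroup, and let $N,N^-$ be the unipotent radicals of opposite parabolic subgroups with Levi factor $M$. Let $\xi\in\Lie M$ be such that $\xi([\cdot,\cdot])$ pairs $\Lie N$ perfectly with $\Lie N^-$. Put $\ff=\ee_\xi*\ee_{N_1}$ and $\sV=N_1^-/N_r^-$, an affine space.

\begin{lem}\label{matrix}
The category $\mH_\xi$ is the category of families on $\sV\times\sV$ with values in $\ff*\mH*\ff$, under composition of kernels. The functor
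\[
\Ind_M^G(\mF)=\int_{v\in\sV}\delta_v*\mF*\ff*\delta_{v^{-1}}
\]
from $\ee_\xi*D(M(\mO_{r+1}))*\ee_\xi$ to $\mH_\xi$ is fully faithful and monoidal. Both statements hold when $\xi$ varies in a family.
\end{lem}

\begin{proof}
For $1\le j<r$, the commutator and $\xi$ pair $N_j/N_{j+1}$ perfectly with $N^-_{r-j}/N^-_{r-j+1}$. Hence $\ff*\delta_v*\ff=0$ for $v\in N_1^-\setminus N_r^-$. By Fourier inversion, $\ee_\xi*\ee_{N_{j+1}}$ is the integral of the conjugates of $\ee_\xi*\ee_{N_j}$ over $N^-_{r-j}/N^-_{r-j+1}$. Iterating gives $\ee_\xi=\int_{\sV}\delta_v*\ff*\delta_{v^{-1}}$. So the objects $\delta_v*\ff*\delta_{v'^{-1}}$ form a system of matrix units. The functor $\Ind_M^G$ is a composite of pullbacks along affine bundles and pushforwards along closed embeddings.
\end{proof}

Now let $M=T$, so that $\xi$ is regular. Let $\Sigma_\xi$ be the affine space of character sheaves on $T_1/T_{r+1}$ extending $\xi$. Using Teichm\"uller lifts and the Fourier transform,
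\[
\ee_\xi*D(T(\mO_{r+1}))=D(\Sigma_\xi\times T),
\]
with tensor product along $\Sigma_\xi$ and convolution along $T$. We call $\mF\in\mH_\xi$ \emph{central} if $\mF*\mF'\cong\mF'*\mF$ for all $\mF'\in\mH_\xi$.

\begin{lem}\label{center}
We have $\ff*\mH*\ff=\bigoplus_{\mu\in X_*(T)}D(\Sigma_\xi\times T)*\mT_\mu$. The objects $\mT_\mu$ commute with $D(\Sigma_\xi\times T)$, and satisfy $\mT_0=\ff$ and $\mT_\mu*\mT_{\mu'}\doteq\mT_{\mu+\mu'}$. Every central object of $\mH_\xi$ is a constant family on the diagonal of $\sV\times\sV$. The objects $\Ind_T^G(\mF)$ are central, and do not depend on the Borel subgroup.
\end{lem}

\begin{proof}
For generic $y\in\mathscr A$, let $J_y$ be the group generated by $T_r$ and the root subgroups of $G_{y,r/2+}$. Let $\ff_y$ be its character sheaf defined by $\xi$.

Suppose $y,y'$ are separated by a single hyperplane where an affine root equals $r/2$. Then $J_y$ and $J_{y'}$ are opposite Lagrangians in a Heisenberg group, so $\ff_y*\ff_{y'}*\ff_y\doteq\ff_y$. If $x$ is on the same side as $y$, then $J_y=(J_y\cap J_x)(J_y\cap J_{y'})$, so $\ff_x*\ff_y*\ff_{y'}\doteq\ff_x*\ff_{y'}$. Together these relations give the second one for $x$ on either side. Following a minimal gallery, we get $\ff_x*\ff_y*\ff_z\doteq\ff_x*\ff_z$ for all generic $x,y,z$.

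Thus the idempotents $\ff_y$ are all equivalent, by objects commuting with $D(T(\mO))$. They are equivalent to $\ff$ in the same way, through the Heisenberg steps between the groups $N_jT_rN^-_{r+1-j}$. So we may replace $\ff$ by $\ff_y$ and put $\mT_\mu=\ff_y*\delta_{\varpi^\mu}*\ff_y$.

By \cite[Theorem 9.4]{Yu}, the character $\xi$ of $J_y$ is intertwined only by $J_y\cdot LT\cdot J_y$, over every finite unramified extension where it is defined and $T$ splits. A double coset that carries a nonzero equivariant sheaf carries a nonzero equivariant function over some such extension. So $\ff_y*\mH*\ff_y$ is generated by the categories $D(\Sigma_\xi\times T)*\mT_\mu$. These are mutually orthogonal, because the $\mT_\mu$ are invertible and the stratum $\mu=0$ is closed.

An object commuting with the matrix units at all $(v,v)$ is supported on the diagonal. If it also commutes with the constant family on $\sV\times\{1\}$, it is constant there. The last assertions follow from the above description.
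\end{proof}

\subsection{Two intrinsic objects}
Fix a root $\alpha$, and let $M$ be the Levi subgroup with roots $\pm\alpha$. Since $p$ is prime to the order of the Weyl group, there is $\zeta\in\Lie T$ with centralizer $M$. In the $\mathfrak{sl}_2$ of $\alpha$, put
\[
\xi(b)=\zeta+\begin{pmatrix}0&b\\1&0\end{pmatrix},\qquad \xi_0=\xi(0).
\]
Let $C$ be a neighborhood of $\xi_0$ in this line such that $C^\circ=C\setminus\{\xi_0\}$ consists of regular semisimple elements.

On the double cover $\wt C^\circ$ given by $\sqrt b$, conjugate $\xi(b)$ into $\Lie T$ inside $M$. For a Kummer sheaf $\theta$ on $T$, we then have a family $\Ind_T^G(\La\boxtimes\theta)$ over $\wt C^\circ$. Restriction to $1\in T$ gives a map $\varepsilon$ from it to the unit. This pair has no nontrivial automorphisms, and the deck transformation replaces $\theta$ by $s_\alpha\theta$. So the pair descends to $C^\circ$ exactly when $s_\alpha\theta=\theta$. Integrating over $C^\circ$, we then obtain $\varepsilon:\mE_\theta\to\ee_{C^\circ}$ in $\mH$. The family is recovered from $\mE_\theta$ by the Fourier transform along $G_r/G_{r+1}$. Write $\mE$ for $\mE_\theta$ with $\theta$ trivial.

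\begin{prop}\label{kummer}
If $\Theta$ matches the $\ee_Z$, then $\Theta(\mE)\cong\mE^\flat_\theta$ for some $\theta=s_\alpha\theta$.
\end{prop}

\begin{proof}
Fix $\xi\in C^\circ(k)$. A \emph{closed idempotent} is a map $\mathbf 1\to\mF$ that becomes invertible after convolution with $\mF$ on either side. We first find the central closed idempotents of $\mH_\xi$.

The map from the unit lands in the summand $\mu=0$, which forces the other summands of $\mF$ to vanish. Over a point of $\Sigma_\xi$ we get a closed idempotent $\delta_1\to\mF$ in $D(T)$. For each $\theta$, either $R\Gamma_c(T,\mF\otimes\theta)$ vanishes or the map to it from $\La$ is invertible. Its Euler characteristic is independent of $\theta$, so the same alternative holds for all $\theta$. An object of $D(T)$ is zero if all its Kummer twists have zero cohomology with compact support \cite[Proposition 3.4.6]{GL}. Hence $\mF$ is $0$ or $\delta_1$. The central closed idempotents therefore correspond to closed subsets of $\Sigma_\xi$. So $\Theta$ matches the minimal ones, which correspond to points $\chi\in\Sigma_\xi(k)$ and $\chi'\in\Sigma^\flat_\xi(k)$.

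The fiber of $\mE$ at $\chi$ is the constant sheaf $\La_T$. It is central and indecomposable, and $\RHom(\La_T,\delta_1)=\La\varepsilon$. It is also fixed by every central object $\mF=\bigoplus\mF_\mu*\mT_\mu$ over $\chi$ that has finite order under convolution. Indeed, a tensor power of the $X_*(T)$-graded complex $\bigoplus R\Gamma_c(T,\mF_\mu)$ is the unit, so this complex is itself the unit.

Its image $\mM$ under $\Theta$ has the same properties over $\chi'$. So $\mM$ lies in the summand $\mu=0$, and $\varepsilon$ identifies its stalk at $1$ with $\La$. Moreover $\mM$ is invariant under translation by the torsion group $T(k)$. Hence it is a translation invariant local system of rank one. No nonzero Artin--Schreier class on $T$ is translation invariant, so $\mM$ is a Kummer sheaf.

Over $\wt C^\circ$, the object $\Theta(\mE)$ is thus a sheaf on $Y\times T$, where $Y$ is the connected variety of triples $(\xi,\chi',v)$ with $v\in\sV$. Its fibers over $Y(k)$ are Kummer sheaves, and it is constant on $Y\times\{1\}$. On any irreducible subvariety of $Y$ the fiber is generically constant, since it is determined by the prime-to-$p$ monodromy along the toric boundary divisors. So only finitely many $\theta$ occur. The natural map
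\[
\Theta(\mE)\longrightarrow\bigoplus_\theta R^{2\dim T}\mathrm{pr}_!\bigl(\Theta(\mE)\otimes\theta^{-1}\bigr)\boxtimes\theta
\]
is invertible on fibers. Restricting to $Y\times\{1\}$ shows that exactly one $\theta$ occurs, with constant coefficient.
\end{proof}

For $r\ge7$, the characters of $G_{r-1}/G_{r+1}$ are given by $\eta\in\fg(\mO_2)$. Let $\ee'$ be the integral of $\ee_\eta$ over the open set of those $\eta\equiv\xi_0\bmod\varpi$ whose discriminant has valuation one. It has a natural map to $\ee_{\xi_0}$.

\begin{lem}\label{ramified}
If $r\ge7$ and $\Theta$ matches the $\ee_Z$, then it matches the objects $\ee'$.
\end{lem}

\begin{proof}
Let $\mF\cong\ee_{\xi_0}*\mF$. We show that $\ee'*\mF\to\mF$ is invertible if and only if $\ee_\zeta*\mH*\mF=0$. This suffices, since $\ee'\to\ee_{\xi_0}$ is universal among maps from such objects.

Suppose $\ee_\eta*\delta_g*\ee_{\eta'}\ne0$, where $\eta,\eta'\in\fg(\mO_2)$. Use the Cartan decomposition of $g$, and compare the two characters on root subgroups and on the torus. We find that $\eta$ and $\eta'$ have conjugate lifts, so their discriminants agree modulo $\varpi^2$. If $\eta\equiv\zeta$, its discriminant is $0$ modulo $\varpi^2$. Hence $\ee_\zeta*\mH*\ee'=0$.

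Conversely, suppose $\ee'*\mF\to\mF$ is not invertible. The group $G_{r-3}/G_{r+1}$ is commutative. So $\ee_\eta*\mF\ne0$ for one of its characters, given by some $\eta\in\xi_0+\varpi\fg(\mO)$ with discriminant divisible by $\varpi^2$. After conjugation by $G_1$ we have $\eta\in\Lie M(\mO)$, and its $\mathfrak{sl}_2$-component $\eta'$ has determinant divisible by $\varpi^2$.

Then $\varpi^{-1}\eta'$ is integral at a vertex adjacent to the origin in the tree of $\mathrm{SL}_2$. Its reduction has an eigenline, so it is also integral at a neighbor of that vertex. This gives $g\in G(\mO)\alpha^\vee(\varpi)G(\mO)$ with $g\eta\in\zeta+\varpi\fg(\mO)$. Since $g^{-1}G_rg\subset G_{r-3}$, we get $\ee_\zeta*\delta_g*\ee_\eta*\mF\cong\delta_g*\ee_\eta*\mF\ne0$.
\end{proof}

\subsection{A local formula}
Let $\Psi$ be a character sheaf on $\mO_{r+1}$ with $\Psi(\varpi^r[z])=\mL(z)$. In equal characteristic we use the coefficient of $u^r$. In mixed characteristic we pull back the Artin--Schreier--Witt sheaf along a $W(k)$-linear form. In both cases $\Psi$ is $\mL$ of a $k$-linear form on the elements killed by $p$.

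Let $\lg(t)$ be the Taylor polynomial of $\mathrm{arsinh}$ of degree $<p$, evaluated at $(t-t^{-1})/2$. It has $p$-integral coefficients, and
\[
\lg(t^{-1})=-\lg(t),\qquad \lg(t)\equiv\log t\bmod(t-1)^p .
\]
On $\bA^1\times\mO_{r+1}$ use coordinates $(y,c)$. Write $c=[c_0]+\varpi c'$, and let $c_1$ be the residue of $c'$. Where $c_0\ne0$, put $\lambda_0=\sqrt{c_0}$ and
\begin{equation}\label{sqrt}
\lambda=\sqrt c=\sum_{j\ge0}\binom{1/2}{j}(\varpi c')^j[\lambda_0^{1-2j}].
\end{equation}
On an \'etale neighborhood of $\{y=0\}$, define $t$ by $\lg(t)=\lambda_0y$, with $t=1$ at $y=0$. The function $\lambda\lg([t])$ does not depend on the sign of $\lambda_0$. So
\[
\mM=\Psi\bigl(\lambda\lg([t])\bigr)
\]
is a local system on the open set $j:\{c_0\ne0\}$ of this neighborhood. Let $Z=\{y=c_0=0\}$, with inclusion $i_Z$, and let $Z'=Z\cap\{c_1\ne0\}$.

\begin{prop}\label{local}
For every $\theta=s_\alpha\theta$ we have $\RHom(\ee_{\xi_0},\mE_\theta)\doteq R\Gamma(Z,i_Z^!j_!\mM)$. If $r\ge7$, we also have $\RHom(\ee',\mE_\theta)\doteq R\Gamma(Z',i_Z^!j_!\mM)$.
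\end{prop}

\begin{proof}
The three objects are induced from the corresponding objects for $M$. By Lemma \ref{matrix} over $C$, we may assume $G=M$. As $\ee_{\xi_0}$ and $\ee'$ are supported on $G_1$, the question is \'etale local near $G_1$. So we may pass to the \'etale cover of $M$ by the product of $\mathrm{SL}_2$ and a torus. The torus contributes only a shift.

Let then $G=\mathrm{SL}_2$, with the form $(\eta,Y)=\frac12\mathrm{tr}(\eta Y)$. Here $\theta^2=1$. A nontrivial $\theta$ twists $\mE$ by the local system of $\sqrt{\mathrm{tr}\,\bar g+2}$, where $\bar g$ is the reduction of $g$. This is \'etale locally trivial near $G_1$, so we may take $\theta=1$.

The map $\lg:\mathrm{SL}_2\to\mathfrak{sl}_2$ is equivariant, and \'etale at $1$. Over a neighborhood of $\bar g=1$, it makes $G(\mO_{r+1})\to G$ a torsor under the additive group $\varpi\fg(\mO_{r+1})$. We take the Fourier transform along this torsor, with dual variable $\eta\in\fg(\mO_r)$.

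In an eigenbasis of $\xi\in C^\circ$, the sheaf $\delta_{[t]}*\ff$ becomes a local system on $\lg([t])+\varpi\Lie N+\varpi^r\fg$. It is given by the character $\xi/\lg'(t)$ of $\varpi^r\fg$, where $\lg'=t\,\partial_t\lg$. Its transform is therefore supported on the upper triangular $\eta$ with $\bar\eta=\xi/\lg'(t)$. Every $\eta$ with this reduction is conjugate to an upper triangular one by a unique element of $\sV$. So the transform of $\mE$ is the extension by zero, from $\xi\ne\xi_0$, of a shifted rank one local system on
\[
X=\{(\bar g,\eta):\ \bar g\text{ centralizes }\bar\eta,\ \ \xi=\lg'(\bar g)\bar\eta\in C\}.
\]

Define $y$ on $X$ by $\lg(\bar g)=y\bar\eta$. Pull back to the affine bundle of lifts $\hat\eta\in\fg(\mO_{r+1})$ of $\eta$, put $c=(\hat\eta,\hat\eta)$, and trivialize the torsor by the section $[y]\hat\eta$. The local system is then $\Psi(\lambda\lg([t])-[y]c)$. The factor $\Psi(-[y]c)$ extends over $c_0=0$ and is trivial on $y=0$, so it does not affect the result.

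The map $(y,c)$ is smooth near $\bar g=1$. It makes $\{\bar g=1,\ \bar\eta=\xi_0\}$ an affine bundle over $Z$. Up to shift, the transforms of $\ee_{\xi_0}$ and $\ee'$ are the constant sheaves on the preimages of $Z$ and $Z'$. The formulas follow.
\end{proof}

Suppose that $\mM\cong\mL(yR)$ for a function $R(c)$ on $\{c_0\ne0\}$, up to a factor that extends over $c_0=0$ and is trivial on $y=0$. Let $\Gamma\subset\bA^1\times\mO_{r+1}$ be the graph of $R$, and let $j_\Gamma$ be its inclusion into its closure $\overline\Gamma$. The Fourier transform in $y$ turns $!$-restriction to $y=0$ into $*$-pushforward. So the first complex in Proposition \ref{local} is a shift of
\begin{equation}\label{boundary}
R\Gamma\bigl(\overline\Gamma\cap\{c_0=0\},\,Rj_{\Gamma*}\La\bigr),
\end{equation}
and the second is obtained by restricting to $c_1\ne0$. Let $\partial\Gamma$ be the locus $c_0=0$ in the normalization of $\overline\Gamma$. The degree zero cohomology of \eqref{boundary} is $H^0(\partial\Gamma,\La)$, and there is none in negative degrees.

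\subsection{Comparison of the boundaries}
\begin{proof}[Proof of Theorem \ref{obstruction}]
By Proposition \ref{kummer} and Lemma \ref{ramified}, it is enough to show that one of the complexes of Proposition \ref{local} depends on the characteristic, even up to shift.

\emph{Equal characteristic.} Here $\lg([t])=\lambda_0y$. So $\mM=\mL(yR)$, where $R$ is the coefficient of $u^r$ in $\lambda_0\lambda$. This function is homogeneous of degree one in $c$. Hence $\overline\Gamma$, its normalization and $\partial\Gamma$ are cones, and $\partial\Gamma$ is connected. So the lowest nonzero cohomology group of $\RHom(\ee_{\xi_0},\mE^\flat_\theta)$ has dimension one.

If $p\mid\binom{1/2}{r}$, then $R$ vanishes on the line $c=c_0+u$. So $\partial\Gamma$ meets $c_1\ne0$, and $\RHom(\ee',\mE^\flat_\theta)\ne0$.

\emph{Mixed characteristic, case (a).} We show that $\partial\Gamma$ is disconnected. Put $z=\lambda_0y$. We have
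\[
\lg([t])\equiv[z]+p[z_1^{1/p}]\bmod p^2,\qquad z_1=\frac{\lg(t^p)-\lg(t)^p}{p}\bmod p .
\]
Since $\lg$ agrees with $\log$ below degree $p$, we have $z_1=z+z^ph$ with $h$ regular near $t=1$. We now discard factors of $\mM$ that extend over $c_0=0$. All of them are trivial on $y=0$.

Because $2e\ge r$, the multiples of $p^2$ involve $\lambda$ only through $\lambda_0$, and can be discarded. Because $e=r-1$, the term $p[z_1^{1/p}]$ involves only the terms $j=0,1$ of \eqref{sqrt}. The first can be discarded. The second contributes $\mL\bigl(A(c_1/\lambda_0)^pz_1\bigr)$ for some $A\in k^\times$, and here the part $z^ph$ of $z_1$ can be discarded. In $\lambda[z]$ the terms $j=0,1$ can be discarded, and the terms $j\ge2$ are killed by $p$. We are left with $\mL(yR)$, where
\[
R=\sum_{j=2}^r\binom{1/2}{j}\frac{R_j}{c_0^{\,j-1}}+A\,\frac{c_1^p}{c_0^{(p-1)/2}}.
\]
Here $R_j$ is the value of our linear form on $(\varpi c')^j$. Thus $R_r=c_1^r$, and $R_j$ is divisible by $c_1^{2j-r}$ when $2j\ge r$. Also $\binom{1/2}{r}$ is a unit, since $p\ge2r-1$.

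Consider a curve germ in $\Gamma$ tending to a point of $\partial\Gamma$. Normalize its valuation by $v(c_0)=1$, and put $b=v(c_1)\ge0$. Consider the function
\[
\rho=c_1^{p-r}/c_0^{(p+1)/2-r}.
\]
If $b\ge1/2$, then $v(\rho)>0$. Suppose $b<1/2$. The term $j=r$ of $R$ has valuation $rb+1-r<0$. The valuation of the $j$-th term exceeds this by at least $(r-j)(1-2b)$. Since $v(R)\ge0$, the term $j=r$ must cancel against the last term of $R$. This means that $\rho$ tends to $\rho_0=-\binom{1/2}{r}/A\ne0$.

So $\rho$ is regular on the normalization of $\overline\Gamma$, and takes only the values $0$ and $\rho_0$ on $\partial\Gamma$. The value $0$ occurs along $c=[c_0]$. For the other value, take $c=[c_0]+\varpi[c_1]$, so that $R$ is a polynomial in $c_1$. Its Newton polygon gives a root of valuation $(p+1-2r)/(2p-2r)$, which lies in $[0,1/2)$. Hence $\partial\Gamma$ is disconnected. The lowest nonzero cohomology group of $\RHom(\ee_{\xi_0},\mE)$ therefore has dimension at least two.

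\emph{Mixed characteristic, case (b).} We show that $\RHom(\ee',\mE)=0$. It is enough to show that the restriction $\mF$ of $Rj_*\mM$ to $\{c_0=0,\ c_1\ne0\}$ vanishes. We may pass to the double cover with coordinate $\lambda_0$, and use $y'=(t-1)/\lambda_0$ in place of $y$.

Put $n=p^i(2m-1)>1$. Replacing $(l,j)$ by $(l+1,j-e)$ increases $p^l(2j-1)$ exactly when $2j-1>2pe/(p-1)$. So the inequalities on $m$ give
\begin{equation}\label{max}
p^l(2j-1)\le n\quad\text{for all }j,l\ge0\text{ with }j+le\le r,\quad\text{with equality only at }(l,j)=(i,m).
\end{equation}
Introduce a variable $w$, and put $t'=1+\lambda_0^nw$. Let $\mathrm{act}$ be the map $(t,w)\mapsto tt'$, that is, $y'\mapsto y'+\lambda_0^{n-1}tw$. It is smooth near $\lambda_0=0$, and it agrees with the projection $\mathrm{pr}$ on $\lambda_0=0$. We have
\[
\mathrm{act}^*\mM\cong\mathrm{pr}^*\mM\otimes\mM',\qquad \mM'=\Psi\bigl(\lambda([t']-1)h\bigr),
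\]
where $h=(\lg([tt'])-\lg([t]))/([t']-1)$ is regular and equals $1$ on $\lambda_0=0$.

Each Witt coordinate of $[1+z]-1$ has the form $z+O(z^2)$, as the ghost components show. By \eqref{sqrt},
\[
\lambda([t']-1)=\sum_{j+le\le r}\binom{1/2}{j}\,p^l(\varpi c')^j\bigl[\lambda_0^{1-2j+n/p^l}\,w^{1/p^l}h_l\bigr],
\]
where each $h_l$ is regular and equals $1$ on $\lambda_0=0$. By \eqref{max}, $\mM'$ extends over $\lambda_0=0$. It restricts there to $\mL(A'c_1^mw^{1/p^i})$ for some $A'\in k^\times$. Smooth base change gives
\[
\mathrm{pr}^*\mF\cong\mathrm{pr}^*\mF\otimes\mL(A'c_1^mw^{1/p^i}).
\]
Since $c_1\ne0$, integrating over $w$ gives $\mF=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis on $p$ implies \eqref{good}. So (2) follows from Theorem \ref{range}(1) and Theorem \ref{obstruction}(a).

For (1), first let $G$ be a torus. Then $\mH_{0,r}=D(\Sigma\times T\times X_*(T))$, where $\Sigma$ is the Serre dual of $T_1/T_{0,r+}$ and the product along $\Sigma$ is the tensor product. So only the scheme underlying $\Sigma$ matters, together with its filtration by depth and its leading term maps. In both characteristics this is $((\Lie T)^*)^{\lfloor r\rfloor}$, because torsors under vector groups over an affine scheme are trivial. This gives a graded equivalence.

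Now suppose that $G$ is not a torus. We need one depth $r_0$, depending only on $p$ and $e$, to which Theorem \ref{obstruction} applies. By case (a) we may assume $(p,e)\ne(3,1)$. The base $p$ digits of $1/2$ are $(p+1)/2$ followed by $(p-1)/2,(p-1)/2,\dots$, and we use Lucas's theorem.

If $2e/(p-1)$ is not a power of $p$, the interval in (b) contains some $p^j$ with $j\ge0$. Take $m=(p^j+1)/2$. If $2e/(p-1)=p^j$, take $m=(p^{j+1}-1)/2$. In both cases $m$ satisfies the inequalities of (b), and $p\nmid\binom{1/2}{m}$. Finally, for large $l$ choose $r_0\equiv m\bmod e$ with $(p-1)p^l\le r_0<p^{l+1}$. Its leading digit is $p-1$, so $p\mid\binom{1/2}{r_0}$, and case (b) applies.
\end{proof}

\end{document}
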